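\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rhp}[thm]{RH problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KB}{K_{\mathrm{Bes}}}
\newcommand{\KP}{K_{\mathrm{PIII}}}
\newcommand{\cKP}{\mathcal{K}_{\mathrm{PIII}}}
\newcommand{\FB}{F_{\mathrm{Bes}}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Large gap asymptotics for the Painlev\'e III kernel\\ by comparison with the Bessel kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the large gap asymptotics, due to Dai, Xu and Zhang, at the hard edge of unitary ensembles whose potential has a pole of order $k$. By Cauchy's formula, the gap probability is a ratio of two Fredholm determinants of the Bessel kernel. The denominator does not depend on the gap and produces the Painlev\'e integral in the constant term. The numerator is compared with the ordinary Bessel gap probability by a trace inequality. The proof covers all $\alpha>-1$, $k\in\mathbb N$ and $\lambda>0$, makes the dependence of the error on $\lambda$ explicit, and uses neither steepest descent analysis nor a Lax pair. An appendix contains an elementary proof of the classical Bessel asymptotics.
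\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Singularly perturbed ensembles and their hard edge kernel}

Fix $\alpha>-1$ and $k\in\mathbb N=\{1,2,\dots\}$. The eigenvalues of a singularly perturbed unitary ensemble have a joint density on $(0,\infty)^n$ proportional to
\begin{equation}\label{eq:ensemble}
\Delta(x)^2\prod_{j=1}^n x_j^\alpha e^{-n\left(V(x_j)+(t/x_j)^k\right)},
\qquad \Delta(x)=\prod_{i<j}(x_j-x_i),
\end{equation}
where $V$ is a regular potential and $t>0$. For $V(x)=x$ and $k=1$, Chen and Its \cite{CI} related this model to the Painlev\'e III equation. If $t\to0$ at the rate $n^{-2-1/k}$, the correlation kernel near the origin has a scaling limit $\KP$ that depends on a parameter $\lambda>0$. This limit was found by Xu, Dai and Zhao \cite{XDZ} in the case just mentioned, and by Atkin, Claeys and Mezzadri \cite{ACM} in general. It is defined through a Riemann--Hilbert (RH) problem.

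Let $\Sigma_1,\Sigma_2,\Sigma_3$ be the rays $\arg z=2\pi/3,\ \pi,\ -2\pi/3$, oriented towards the origin. (The particular angle $2\pi/3$ plays no role.) All powers of $z$ are principal. We write
\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
N=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix},\qquad
\theta(z)=\left(-\frac{\lambda}{z}\right)^k ,
\]
and
\[
H(z)=I\quad\text{for } |\arg z|<\tfrac{2\pi}{3},\qquad
H(z)=\begin{pmatrix}1&0\\ \mp e^{\pm\alpha\pi i}&1\end{pmatrix}\quad\text{for } \tfrac{2\pi}{3}<\pm\arg z<\pi .
\]

\begin{rhp}\label{rhp:Psi}
Find a $2\times2$ matrix function $\Psi(z)=\Psi(z;\lambda)$ with the following properties.
\begin{enumerate}
\item[\rm(1)] $\Psi$ is analytic off the three rays, with continuous boundary values away from $0$.
\item[\rm(2)] On $\Sigma_1$, $\Sigma_2$, $\Sigma_3$ we have $\Psi_+=\Psi_-J$, where $J$ equals, respectively,
\[
\begin{pmatrix}1&0\\e^{\alpha\pi i}&1\end{pmatrix},\qquad
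\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\begin{pmatrix}1&0\\e^{-\alpha\pi i}&1\end{pmatrix}.
\]
\item[\rm(3)] For some $p(\lambda)$, $q(\lambda)$, $r(\lambda)$,
\begin{equation}\label{eq:Psi-infty}
\Psi(z)=\left(I+\frac1z\begin{pmatrix}q(\lambda)&-ir(\lambda)\\ ip(\lambda)&-q(\lambda)\end{pmatrix}+O(z^{-2})\right)z^{-\frac14\sigma_3}Ne^{\sqrt z\sigma_3},\qquad z\to\infty .
\end{equation}
\item[\rm(4)] For some constant matrix $\Psi_0(\lambda)$ of determinant one,
\begin{equation}\label{eq:Psi-zero}
\Psi(z)=\Psi_0(\lambda)(I+O(z))\,e^{-\theta(z)\sigma_3}z^{\frac\alpha2\sigma_3}H(z),\qquad z\to0 .
\end{equation}
\end{enumerate}
\end{rhp}

By \cite{ACM}, this problem has exactly one solution for every $\lambda>0$. The name of the kernel comes from another result of that paper, which we shall not need: $-2\frac{d}{d\lambda}r(\lambda^2)$ solves the $k$-th member of a Painlev\'e III hierarchy. With
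\[
\begin{pmatrix}\psi_1(z)\\ \psi_2(z)\end{pmatrix}=\Psi_-(z;\lambda)\begin{pmatrix}1\\-e^{-\alpha\pi i}\end{pmatrix},\qquad z<0,
\]
the kernel is
\begin{equation}\label{eq:KP}
\KP(x,y;\lambda)=e^{\alpha\pi i}\,\frac{\psi_1(-x)\psi_2(-y)-\psi_1(-y)\psi_2(-x)}{2\pi i(x-y)},\qquad x,y>0 .
\end{equation}

\subsection{The gap probability}

Write $\cKP$ for the integral operator on $L^2(0,s)$ with kernel \eqref{eq:KP}, and put
\[
F(s;\lambda)=\ln\det(I-\cKP).
\]
Thus $e^{F(s;\lambda)}$ is the probability that the limiting process has no point in $(0,s)$. Without the pole, the limiting kernel is the Bessel kernel
\begin{equation}\label{eq:KB}
\KB(x,y)=\frac{J_\alpha(\sqrt x)\sqrt y\,J_\alpha'(\sqrt y)-\sqrt x\,J_\alpha'(\sqrt x)J_\alpha(\sqrt y)}{2(x-y)},
\end{equation}
and we denote the logarithm of its Fredholm determinant on $(0,s)$ by $\FB(s)$. As $s\to+\infty$,
\begin{equation}\label{eq:Bes-asy}
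\FB(s)=-\frac s4+\alpha s^{1/2}-\frac{\alpha^2}{4}\ln s+\tau_\alpha+O(s^{-1/2}),
\qquad \tau_\alpha=\ln\frac{G(1+\alpha)}{(2\pi)^{\alpha/2}},
\end{equation}
where $G$ is the Barnes function. Tracy and Widom \cite{TW} conjectured this formula. Ehrhardt \cite{E} established the constant for $|\alpha|<1$, and Deift, Krasovsky and Vasilevska \cite{DKV} proved \eqref{eq:Bes-asy} for all $\alpha>-1$. Recently, Liu and Zhang \cite{LZ} extended it to all $\beta$-ensembles by means of Ward identities.

The analogue of \eqref{eq:Bes-asy} for $F(s;\lambda)$ is the main theorem of Dai, Xu and Zhang \cite{DXZ}. Their proof, the only one we know of, expresses two derivatives of $F$ through two further RH problems. Each of these is analysed by the Deift--Zhou method, with a $g$-function, outer and local parametrices and a correction term. The proof also uses a Lax equation for $\Psi$, the small $\lambda$ asymptotics of $r$ and $\KP$ from \cite{ACM}, and finally \eqref{eq:Bes-asy}. Our purpose is to show that the theorem follows directly from \eqref{eq:Bes-asy} and the definition of $\Psi$.

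\section{Statement of results}

\subsection{The asymptotic formula}

We prove the following result, which is \cite[Theorem 2.1]{DXZ}.

\begin{thm}\label{thm:main}
Let $\alpha>-1$, $k\in\mathbb N$ and $\lambda>0$. The integral
\begin{equation}\label{eq:I}
\mathcal I(\lambda)=\int_0^\lambda\frac1{2t}\left(r(t)+\frac{\alpha^2}{2}-\frac18\right)dt
\end{equation}
converges absolutely, and as $s\to+\infty$,
\begin{equation}\label{eq:main}
F(s;\lambda)=-\frac s4+\alpha s^{1/2}-\frac{\alpha^2}{4}\ln s+\mathcal I(\lambda)+\tau_\alpha+O(s^{-1/2}).
\end{equation}
\end{thm}

The paper \cite{DXZ} also represents $F$ in terms of a coupled Painlev\'e III system. That is a separate result, which we do not discuss.

\subsection{A comparison with the Bessel determinant}

We obtain Theorem \ref{thm:main} from a two-sided inequality.

\begin{thm}\label{thm:comp}
There is a constant $C_\alpha$, depending only on $\alpha$, such that for all $k\in\mathbb N$, $\lambda>0$ and $s\ge\max(1,\lambda)$,
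\begin{equation}\label{eq:comp}
0\le \FB(s)+\mathcal I(\lambda)-F(s;\lambda)\le C_\alpha\,\lambda^k s^{1/2-k}.
\end{equation}
\end{thm}

In particular, \eqref{eq:main} holds uniformly for $\lambda$ in bounded subsets of $(0,\infty)$.

The idea is visible in \eqref{eq:ensemble}. The pole multiplies the weight of each particle by a factor which, on the hard edge scale, is $e^{-2(\lambda/x)^k}$. One therefore expects the gap probability to be a ratio of two averages over the Bessel process. The denominator is a normalization and does not depend on $s$. In the numerator all particles lie beyond $s$, where the factor is close to $1$. We prove this ratio formula directly for the limiting kernel, so no limit of \eqref{eq:ensemble} has to be taken.

\begin{remark}
Several ingredients have precedents. The kernel of a determinantal process reweighted by a multiplicative functional is given by a resolvent formula; see Bufetov \cite{B}. Claeys and Glesner \cite{CG} connected this formula with the method of Its, Izergin, Korepin and Slavnov \cite{IIKS}, and Section \ref{sec:ratio} runs that method backwards, from the RH problem to the operator. The rank one derivative in Section \ref{sec:den} goes back to \cite{TW}. Identities like Proposition \ref{prop:den}, for rapidly decaying symbols, were obtained by Ruzza \cite{R} and by Molag, Silva and Zhang \cite{MSZ}. The proposition also agrees with the partition function asymptotics of \cite{XDZ2,ACM}. What we add is the use of this structure, together with the inequality of Proposition \ref{prop:num}, to remove the asymptotic analysis from the proof of Theorem \ref{thm:main}. None of the results in this remark is assumed below.
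\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:ratio} proves the ratio formula. Section \ref{sec:two} computes the denominator and estimates the numerator, and Section \ref{sec:proof} combines the two. These sections use the existence of $\Psi$, which is needed to state the theorems, together with classical facts on Bessel functions and trace class operators. Formula \eqref{eq:Bes-asy} enters only in the last line of the proof. A reader who accepts it, as is done in \cite{DXZ}, can stop there. Appendix \ref{app} proves it by integration by parts, so that no steepest descent analysis is used even indirectly.

\section{The gap probability as a ratio of Bessel determinants}\label{sec:ratio}

\subsection{The Bessel projection}

Put $j_t(x)=\frac12J_\alpha(\sqrt{tx})$. The Hankel transform $\varphi\mapsto\int_0^\infty\varphi(t)j_t\,dt$ is a unitary involution of $L^2(0,\infty)$, and (see \cite{TW})
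\begin{equation}\label{eq:Kint}
\KB(x,y)=\int_0^1j_t(x)j_t(y)\,dt .
\end{equation}
Hence $\KB$ is the kernel of an orthogonal projection $P$ on $L^2(0,\infty)$. The range of $P$ consists of the Hankel transforms of functions supported in $(0,1)$, and each of these is $x^{\alpha/2}$ times an entire function. Since $\KB(x,x)=\frac1{4x}\int_0^xJ_\alpha(\sqrt t)^2dt$, we have
\begin{equation}\label{eq:diag}
\KB(x,x)=O(x^\alpha)\quad(x\to0),\qquad \KB(x,x)=O(x^{-1/2})\quad(x\to\infty).
\end{equation}
We identify a bounded function with the operator of multiplication by it, and set
\[
T(h)=PhP,\qquad D(h)=\det(I-T(h)).
\]

\begin{lem}\label{lem:T}
Let $h:(0,\infty)\to[0,1]$ be measurable, with $h(x)=O(1/x)$ as $x\to\infty$. Then $T(h)$ is a nonnegative trace class operator, and
\[
\tr T(h)=\int_0^\infty h(x)\KB(x,x)\,dx,\qquad \|T(h)\|=\|P\sqrt h\|^2<1 .
\]
In particular, $D(h)=\det(I-\sqrt hP\sqrt h)>0$.
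\end{lem}

\begin{proof}
The integral is the squared Hilbert--Schmidt norm of $P\sqrt h$, and it is finite by \eqref{eq:diag}. As $T(h)=(P\sqrt h)(P\sqrt h)^*$, it remains only to exclude the eigenvalue $1$. If $T(h)\varphi=\varphi$, then $\varphi=P\varphi$ and $\int(1-h)|\varphi|^2dx=0$. So $\varphi$ is real analytic and vanishes for large $x$, whence $\varphi=0$.
\end{proof}

The lemma will be applied to combinations of the functions
\[
\chi=\chi_{(0,s)},\qquad \omega(x)=\omega_\lambda(x)=1-e^{-2(\lambda/x)^k},
\]
where $\chi_{(0,s)}$ is the indicator function of $(0,s)$. Note that $\FB(s)=\ln D(\chi)$.

\subsection{A Cauchy integral and three identities}

For $\lambda=0$ we let $\Psi$ be the standard Bessel matrix
\[
\Psi(z;0)=\begin{pmatrix}1&0\\ \frac i8(4\alpha^2+3)&1\end{pmatrix}\pi^{\frac12\sigma_3}
\begin{pmatrix}I_\alpha(\sqrt z)&\frac i\pi K_\alpha(\sqrt z)\\ \pi i\sqrt z\,I_\alpha'(\sqrt z)&-\sqrt z\,K_\alpha'(\sqrt z)\end{pmatrix}H(z);
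\]
cf.\ \cite{KMVV}. By the connection formulas and large argument expansions of the modified Bessel functions \cite[Chapter 10]{DLMF}, it satisfies items (1)--(3) of RH problem \ref{rhp:Psi}, with
\begin{equation}\label{eq:r0}
r(0)=\frac18-\frac{\alpha^2}{2}.
\end{equation}

For $\lambda\ge0$, define
\[
\Phi_\lambda(z)=\Psi(z;\lambda)H(z)^{-1}z^{-\frac\alpha2\sigma_3}e^{\theta(z)\sigma_3}.
\]
The factor $H^{-1}$ removes the jumps on $\Sigma_1$ and $\Sigma_3$, and turns the jump on $\Sigma_2$ into $\left(\begin{smallmatrix}e^{\alpha\pi i}&1\\0&e^{-\alpha\pi i}\end{smallmatrix}\right)$. So $\Phi_\lambda$ is analytic off $(-\infty,0]$, and
\begin{equation}\label{eq:Phi-jump}
\Phi_{\lambda,+}(-x)=\Phi_{\lambda,-}(-x)\begin{pmatrix}1&x^\alpha(1-\omega_\lambda(x))\\0&1\end{pmatrix},\qquad x>0 .
\end{equation}
If $\lambda>0$, then $\Phi_\lambda$ is bounded near the origin by \eqref{eq:Psi-zero}. The explicit formula gives $\Phi_0(z)=O(|z|^{-\gamma})$ there, for some $\gamma\in(0,1)$. In both cases the first column has no jump and is therefore entire. Also $\det\Phi_\lambda=1$, by Liouville's theorem if $\lambda>0$ and by the Wronskian of $I_\alpha$ and $K_\alpha$ if $\lambda=0$.

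For $x>0$ put
\[
\f_\lambda(x)=\begin{pmatrix}f_{\lambda,1}(x)\\ f_{\lambda,2}(x)\end{pmatrix}=x^{\alpha/2}\,\Phi_\lambda(-x)\begin{pmatrix}1\\0\end{pmatrix},
\]
and write $[\mathbf a,\bb]=a_1b_2-a_2b_1$ for $\mathbf a,\bb\in\mathbb C^2$. Then $f_{0,1}=2\sqrt\pi\,j_1$, and $f_{0,2}(x)$ is $i\sqrt{\pi x}\,J_\alpha'(\sqrt x)$ plus a constant multiple of $f_{0,1}(x)$. From now on $\lambda>0$. We have $\psi_l(-x)=e^{-\alpha\pi i/2}\sqrt{1-\omega(x)}\,f_{\lambda,l}(x)$ for $l=1,2$. Thus \eqref{eq:KB} and \eqref{eq:KP} become
\begin{equation}\label{eq:kernels}
\KB(x,y)=\frac{[\f_0(x),\f_0(y)]}{2\pi i(x-y)},\qquad
\KP(x,y;\lambda)=\sqrt{1-\omega(x)}\,L(x,y)\sqrt{1-\omega(y)},
\end{equation}
where $L$ is the symmetric kernel
\[
L(x,y)=\frac{[\f_\lambda(x),\f_\lambda(y)]}{2\pi i(x-y)} .
\]
The next lemma contains all that we need to know about $\Psi$.

\begin{lem}\label{lem:id}
We have $\f_\lambda(x)=O(x^{\alpha/2})$ as $x\to0$, while $f_{\lambda,1}(x)=O(x^{-1/4})$ and $f_{\lambda,2}(x)=O(x^{1/4})$ as $x\to\infty$. Moreover, for $x,y>0$,
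\begin{align}
r(\lambda)-r(0)&=\frac1{2\pi}\int_0^\infty\omega(t)f_{\lambda,1}(t)f_{0,1}(t)\,dt,\label{eq:id-r}\\
\f_\lambda(x)-\f_0(x)&=\int_0^\infty\KB(x,t)\,\omega(t)\,\f_\lambda(t)\,dt,\label{eq:id-f}\\
L(x,y)-\KB(x,y)&=\int_0^\infty L(x,t)\,\omega(t)\,\KB(t,y)\,dt.\label{eq:id-L}
\end{align}
\end{lem}

\begin{proof}
Consider the quotient
\[
Y(z)=\Phi_\lambda(z)\Phi_0(z)^{-1}=\Psi(z;\lambda)\left(H(z)^{-1}e^{\theta(z)\sigma_3}H(z)\right)\Psi(z;0)^{-1}.
\]
It is analytic off $(-\infty,0]$, has determinant one, and is $O(|z|^{-\gamma})$ at the origin. The middle factor is lower triangular and equals $I+O(1/z)$ at infinity. Conjugation by $e^{\sqrt z\sigma_3}$ multiplies its $(2,1)$ entry by $e^{-2\sqrt z}$, which is bounded. So it is still $I+O(1/z)$ after conjugation by $Ne^{\sqrt z\sigma_3}$. A further conjugation by $z^{-\sigma_3/4}$ multiplies the $(1,2)$ entry by $z^{-1/2}$ and the $(2,1)$ entry by $z^{1/2}$. Hence \eqref{eq:Psi-infty} gives
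\begin{equation}\label{eq:Y-infty}
Y(z)=I+O(z^{-1/2}),\qquad Y_{12}(z)=-i\,\frac{r(\lambda)-r(0)}{z}+O(z^{-3/2}),\qquad z\to\infty .
\end{equation}
By definition,
\begin{equation}\label{eq:Yf}
Y_\pm(-x)\,\f_0(x)=\f_\lambda(x).
\end{equation}
The stated bounds at infinity hold for $\f_0$, so they hold for $\f_\lambda$ by \eqref{eq:Y-infty} and \eqref{eq:Yf}. The bound at the origin holds because $x^{-\alpha/2}\f_\lambda(x)$ is entire.

For $\bb\in\mathbb C^2$, the jump relation \eqref{eq:Phi-jump} gives
\[
(Y_+-Y_-)(-t)\,\bb=-t^\alpha\omega(t)\,\Phi_{\lambda,-}(-t)\begin{pmatrix}0&1\\0&0\end{pmatrix}\Phi_{0,-}(-t)^{-1}\bb=-\omega(t)\,\f_\lambda(t)\,[\f_0(t),\bb].
\]
Apply Cauchy's formula to $Y-I$ on a keyhole contour around $(-\infty,0]$. The small and the large circle contribute nothing in the limit, and we obtain
\begin{equation}\label{eq:Cauchy}
Y(z)\,\bb=\bb+\frac1{2\pi i}\int_0^\infty\frac{\omega(t)\,\f_\lambda(t)\,[\f_0(t),\bb]}{t+z}\,dt .
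\end{equation}

Each of the three identities is a limit of \eqref{eq:Cauchy}. For \eqref{eq:id-r}, take $\bb=(0,1)^T$, multiply the first component by $z$, let $z\to+\infty$ and use \eqref{eq:Y-infty}. For \eqref{eq:id-f}, take $\bb=\f_0(x)$ and $z=-x+i\varepsilon$, let $\varepsilon\to0^+$ and use \eqref{eq:Yf}. Dominated convergence applies here because $|t+z|\ge|t-x|$ and the bracket vanishes at $t=x$.

For \eqref{eq:id-L}, take also $\zeta=-y+i\varepsilon$ with $y\ne x$. By \eqref{eq:Cauchy},
\[
\big[\f_\lambda(x),(Y(\zeta)-Y(z))\f_0(y)\big]
=\frac{y-x}{2\pi i}\int_0^\infty\omega(t)\,\frac{[\f_\lambda(x),\f_\lambda(t)]}{t+z}\,\frac{[\f_0(t),\f_0(y)]}{t+\zeta}\,dt .
\]
As $\varepsilon\to0^+$, the right side tends, for the same reason, to $2\pi i(x-y)$ times the integral in \eqref{eq:id-L}. Since $\det Y=1$, \eqref{eq:Yf} gives $[\f_\lambda(x),Y_+(-x)\f_0(y)]=[\f_0(x),\f_0(y)]$. So the left side tends to $[\f_\lambda(x),\f_\lambda(y)]-[\f_0(x),\f_0(y)]$. This proves \eqref{eq:id-L} for $x\neq y$, and the case $x=y$ follows by continuity.
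\end{proof}

\subsection{The ratio formula}

\begin{prop}\label{prop:ratio}
For all $s,\lambda>0$,
\begin{equation}\label{eq:ratio}
\det(I-\cKP)=\frac{D\big(\chi+(1-\chi)\omega\big)}{D(\omega)} .
\end{equation}
\end{prop}

\begin{proof}
For fixed $x$, the function $L(y,x)$ is $O(y^{\alpha/2})$ as $y\to0$ and $O(y^{-3/4})$ as $y\to\infty$, so it belongs to $L^2(0,\infty)$. By \eqref{eq:id-L} and symmetry, $(I-P\omega)L(\cdot,x)=\KB(\cdot,x)$. Lemma \ref{lem:T} gives $\|P\omega\|\le\|P\sqrt\omega\|<1$. Hence $L$ is the kernel of
\[
(I-P\omega)^{-1}P=P(I-T(\omega))^{-1}P,
\]
the two sides having the same Neumann series. Put $h=\chi(1-\omega)$. By \eqref{eq:kernels}, the operator $\cKP$, extended by zero to $L^2(0,\infty)$, equals $\sqrt hP(I-T(\omega))^{-1}P\sqrt h$. Since $\sqrt hP$ is Hilbert--Schmidt, this operator is trace class, and
\[
\det(I-\cKP)=\det\left(I-(I-T(\omega))^{-1}T(h)\right)=\frac{D(\omega+h)}{D(\omega)} .
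\]
Finally, $\omega+h=\chi+(1-\chi)\omega$.
\end{proof}

\section{Analysis of the two determinants}\label{sec:two}

\subsection{The denominator}\label{sec:den}

\begin{prop}\label{prop:den}
The integrand in \eqref{eq:I} is continuous and nonnegative, the integral converges, and $\ln D(\omega_\lambda)=-\mathcal I(\lambda)$.
\end{prop}

\begin{proof}
Fix $\lambda$ and put $\phi_t=\sqrt{\omega_\lambda}\,j_t$. Locally uniformly in $t>0$, $\phi_t(x)$ is $O(x^{\alpha/2})$ at the origin and $O(x^{-3/4})$ at infinity. So $t\mapsto\phi_t$ is continuous from $(0,\infty)$ to $L^2(0,\infty)$.

For $c>0$ we have $\omega_{c\lambda}(cx)=\omega_\lambda(x)$. Rescaling $x$ by $c$ and using \eqref{eq:Kint}, we find $D(\omega_{c\lambda})=\det(I-A_c)$, where $A_c$ has the kernel
\[
\sqrt{\omega(x)}\;c\KB(cx,cy)\sqrt{\omega(y)}=\int_0^c\phi_t(x)\phi_t(y)\,dt .
\]
Thus $A_c$ is continuously differentiable in trace norm, with the rank one derivative $\phi_c\otimes\phi_c$. It follows that $\ln D(\omega_\lambda)$ is continuously differentiable in $\lambda$, and that
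\[
-\lambda\frac{d}{d\lambda}\ln D(\omega_\lambda)=\left\langle(I-A_1)^{-1}\phi_1,\phi_1\right\rangle\ge0 .
\]
The first component of \eqref{eq:id-f}, multiplied by $\sqrt\omega$, says that
\[
(I-A_1)\big(\sqrt\omega f_{\lambda,1}\big)=\sqrt\omega f_{0,1}=2\sqrt\pi\,\phi_1,
\]
where $\sqrt\omega f_{\lambda,1}\in L^2(0,\infty)$ by Lemma \ref{lem:id}. Therefore, by \eqref{eq:id-r},
\begin{equation}\label{eq:dD}
-\lambda\frac{d}{d\lambda}\ln D(\omega_\lambda)=\frac1{4\pi}\int_0^\infty\omega f_{\lambda,1}f_{0,1}\,dx=\frac{r(\lambda)-r(0)}{2}.
\end{equation}
As $\lambda\to0^+$, we have $\tr T(\omega_\lambda)\to0$ by dominated convergence, and so $D(\omega_\lambda)\to1$. Now divide \eqref{eq:dD} by $\lambda$, integrate, and use \eqref{eq:r0}.
\end{proof}

\subsection{The numerator}

The norm of $(I-T(\chi))^{-1}$ is very large when $s$ is large. The following argument does not need to estimate it.

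\begin{prop}\label{prop:num}
For all $s,\lambda>0$,
\begin{equation}\label{eq:num}
0\le\ln D(\chi)-\ln D\big(\chi+(1-\chi)\omega\big)\le\frac1{1-\omega(s)}\int_0^\infty\omega\big(\max(x,s)\big)\KB(x,x)\,dx .
\end{equation}
\end{prop}

\begin{proof}
Put $\eta=\omega(s)<1$ and
\[
A=T(\chi),\qquad B=T\big((1-\chi)\omega\big),\qquad C=(I-A)^{-1/2}B(I-A)^{-1/2}.
\]
Since $I-A-B=(I-A)^{1/2}(I-C)(I-A)^{1/2}$, the middle term of \eqref{eq:num} is $-\ln\det(I-C)$. The function $\omega$ is decreasing, so
\[
0\le B\le\eta\,T(1-\chi)=\eta(P-A)\le\eta(I-A).
\]
This means that $0\le C\le\eta I$. Consequently,
\[
\tr C=\tr\big(C(I-A)\big)+\tr(CA)\le\tr B+\eta\tr A=\int_0^\infty\omega\big(\max(x,s)\big)\KB(x,x)\,dx .
\]
Every eigenvalue $\mu$ of $C$ satisfies $0\le-\ln(1-\mu)\le\mu/(1-\eta)$. Summing over the eigenvalues gives \eqref{eq:num}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:comp}}\label{sec:proof}

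By Propositions \ref{prop:ratio} and \ref{prop:den}, the integral $\mathcal I(\lambda)$ converges absolutely and
\[
F(s;\lambda)=\ln D\big(\chi+(1-\chi)\omega\big)+\mathcal I(\lambda).
\]
Hence $\FB(s)+\mathcal I(\lambda)-F(s;\lambda)$ is the middle term of \eqref{eq:num}. Let $s\ge\max(1,\lambda)$. Then $1-\omega(s)\ge e^{-2}$, and $\omega(x)\le2\lambda^ks^{1-k}/x$ for $x\ge s$. By \eqref{eq:diag}, the right side of \eqref{eq:num} is therefore at most
\[
2e^2\lambda^ks^{1-k}\left(\frac1s\int_0^s\KB(x,x)\,dx+\int_s^\infty\frac{\KB(x,x)}{x}\,dx\right)\le C_\alpha\lambda^ks^{1/2-k}.
\]
This proves Theorem \ref{thm:comp}. Since $k\ge1$, Theorem \ref{thm:main} follows on inserting \eqref{eq:Bes-asy} into \eqref{eq:comp}. \qed

\appendix

\section{An elementary proof of \eqref{eq:Bes-asy}}\label{app}

We shift the Laguerre ensemble by $s$ and control the mean and variance of one linear statistic by integration by parts. Liu and Zhang \cite{LZ} use this strategy, together with positive association, for general $\beta$; see also \cite{X} for the circular ensemble. For $\beta=2$, the determinantal variance formula makes the argument short. The constant is fixed at finite $n$ by letting the gap become as large as possible, a device used in \cite{DIKZ}.

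Let
\[
\rho(x)=\Delta(x)^2\prod_{i=1}^nx_i^\alpha e^{-x_i/(4n)},\qquad Z_n(s)=\int_{(s,\infty)^n}\rho(x)\,dx .
\]
We use three classical facts. The first is the Laguerre integral
\begin{equation}\label{eq:Lag}
Z_n(0)=(4n)^{n(n+\alpha)}\,\frac{G(n+1+\alpha)}{G(1+\alpha)}\prod_{j=1}^nj!\,.
\end{equation}
The second follows from Stirling's formula for $G$ \cite[\S5.17]{DLMF}: as $n\to\infty$,
\begin{equation}\label{eq:G}
\ln\frac{G(n+1+\alpha)}{G(n+1)}=\alpha n\ln n-\alpha n+\frac{\alpha^2}{2}\ln n+\frac\alpha2\ln(2\pi)+o(1).
\end{equation}
The third is the hard edge limit at fixed $s$, a consequence of the Mehler--Heine formula for the Laguerre polynomials \cite{F,Bo}:
\begin{equation}\label{eq:hard}
\lim_{n\to\infty}\ln\frac{Z_n(s)}{Z_n(0)}=\FB(s).
\end{equation}
Below, $n\ge1$ and $s\ge1$, a prime on a function of $s$ means $d/ds$, and the constants in $O(\cdot)$ depend only on $\alpha$.

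\subsection{A variance bound}

Let $\E$ denote expectation for the density $\rho/Z_n(s)$ on $(s,\infty)^n$. Put
\[
\xi_i=\frac{s}{x_i}\in(0,1),\qquad S=\sum_i\xi_i,\qquad W=\sum_i\xi_i(1-\xi_i),\qquad u(s)=\E S>0 .
\]
The substitution $x_i=s+y_i$ gives
\begin{equation}\label{eq:shift}
Z_n(s)=e^{-s/4}\int_{(0,\infty)^n}\Delta(y)^2\prod_i(s+y_i)^\alpha e^{-y_i/(4n)}\,dy .
\end{equation}
At fixed $y$ we have $s\,\partial_sS=W$. Differentiating under the integral sign, we get
\begin{equation}\label{eq:der}
(\ln Z_n)'=-\frac14+\frac{\alpha u}{s},\qquad su'=\E W+\alpha\Var S .
\end{equation}

Let $g$ be a polynomial. The integral of $\sum_i\partial_{x_i}\big(s(1-\xi_i)g(S)\rho\big)$ over $(s,\infty)^n$ is zero, because $1-\xi_i$ vanishes at $x_i=s$. Since $s\,\partial_{x_i}\xi_i=-\xi_i^2$ and $s(\xi_j-\xi_i)/(x_i-x_j)=\xi_i\xi_j$, this says that
\begin{equation}\label{eq:Ward}
\E\big[g(S)\big(Q(S)+\alpha W\big)\big]=\E\Big[g'(S)\sum_i\xi_i^2(1-\xi_i)\Big],
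\qquad Q(X):=X^2+\frac{s}{4n}X-\frac s4 .
\end{equation}
The choice $g(S)=S-u$ gives
\[
\E\big[(S-u)^2(S+u)\big]+\frac s{4n}\Var S+\alpha\Cov(S,W)\le u .
\]
The first term is at least $u\Var S$, as $S\ge0$. To bound the covariance, recall that the $x_i$ form an orthogonal polynomial ensemble, which is determinantal with a real symmetric kernel $\Pi$. For $0\le h\le1$, therefore,
\[
\Var\sum_ih(x_i)=\int h(x)^2\,\Pi(x,x)\,dx-\iint h(x)h(y)\,\Pi(x,y)^2dx\,dy\le\E\sum_ih(x_i).
\]
So $\Var S$ and $\Var W$ are at most $u$, and $|\Cov(S,W)|\le u$. Dividing by $u$, we conclude that
\begin{equation}\label{eq:var}
\Var S\le1+|\alpha| .
\end{equation}

\subsection{The mean}

Let $v=v(s)\in(0,n)$ be the positive root of $Q$, and put $\delta=u-v$ and $\kappa=2v+\frac{s}{4n}$. Then
\begin{equation}\label{eq:v}
s=\frac{4v^2}{1-v/n},\qquad \kappa=\frac{v(2n-v)}{n-v}=\sqrt{s+\frac{s^2}{16n^2}}\ge\sqrt s .
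\end{equation}
The choice $g=1$ in \eqref{eq:Ward} gives $Q(u)=-\alpha\,\E W-\Var S$, that is,
\begin{equation}\label{eq:delta}
\delta(\kappa+\delta)=-\alpha\,\E W-\Var S .
\end{equation}
Here $\kappa+\delta=u+v+\frac s{4n}\ge u+\frac\kappa2\ge u+\frac12$, and the right side is $O(u+1)$ by \eqref{eq:var}. Hence $\delta=O(1)$. Inserting this bound, \eqref{eq:der} and \eqref{eq:var} into \eqref{eq:delta}, we find $\kappa\delta=-\alpha su'+O(1)$. Division by $s\kappa$ gives
\begin{equation}\label{eq:u}
\frac us=\frac vs-\alpha\frac{v'}{\kappa}-\alpha\frac{\delta'}{\kappa}+O(s^{-3/2}).
\end{equation}

\subsection{Integration}

By \eqref{eq:v}, the first two terms on the right of \eqref{eq:u} have explicit primitives:
\[
\frac vs=\Big(v-n\ln\big(1-\tfrac vn\big)\Big)',\qquad \frac{v'}{\kappa}=\frac12\Big(\ln\big(2v-\tfrac{v^2}{n}\big)\Big)' .
\]
Accordingly, set
\[
R_n(s)=\ln\frac{Z_n(s)}{Z_n(0)}+\frac s4-\alpha v+\alpha n\ln\Big(1-\frac vn\Big)+\frac{\alpha^2}{2}\ln\Big(2v-\frac{v^2}{n}\Big).
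\]
By \eqref{eq:der} and \eqref{eq:u}, $R_n'=-\alpha^2\delta'/\kappa+O(s^{-3/2})$. The function $\delta$ is bounded, while $1/\kappa$ is decreasing and at most $s^{-1/2}$. An integration by parts therefore gives, uniformly in $n$,
\begin{equation}\label{eq:Rn}
R_n(s)=R_n(\infty)+O(s^{-1/2}).
\end{equation}

To compute $R_n(\infty)$, fix $n$ and let $s\to\infty$. Then $v\to n$ and $1-v/n\sim4n^2/s$. By \eqref{eq:shift}, dominated convergence, and \eqref{eq:Lag} with the exponents $0$ and $\alpha$,
\[
e^{s/4}\frac{Z_n(s)}{Z_n(0)}\sim\Big(\frac{s}{4n}\Big)^{\alpha n}\frac{G(1+\alpha)G(n+1)}{G(n+1+\alpha)} .
\]
Hence
\[
R_n(\infty)=\alpha n\ln n-\alpha n+\frac{\alpha^2}{2}\ln n+\ln\frac{G(1+\alpha)G(n+1)}{G(n+1+\alpha)},
\]
which tends to $\tau_\alpha$ as $n\to\infty$, by \eqref{eq:G}.

Finally, fix $s$ and let $n\to\infty$ in \eqref{eq:Rn}. Then $v\to\sqrt s/2$, and \eqref{eq:hard} yields
\[
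\FB(s)+\frac s4-\alpha s^{1/2}+\frac{\alpha^2}{4}\ln s=\tau_\alpha+O(s^{-1/2}),
\]
which is \eqref{eq:Bes-asy}. \qed

\end{document}
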